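\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem*{mainagain}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}{\mathsf{Cone}}
\newcommand{\parts}{\mathsf{Part}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}

\begin{document}

\title{Noncrossing hypertrees and noncrossing flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  McCammond proved that the noncrossing hypertree complex is naturally
  homeomorphic to the noncrossing partition link, and that it thereby
  inherits a piecewise spherical metric. This article gives a short
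  self-contained proof. A point of either complex is encoded as a flow
  along noncrossing arrows between the vertices of a polygon. The
  homeomorphism comes from a linear map, and its inverse is a greedy
  algorithm that repeatedly removes the connected components of the
  flow. A second linear map gives the metric.
\end{abstract}

\keywords{Noncrossing partitions, noncrossing hypertrees, polygon
  dissections, flows}

\maketitle

\section*{Introduction}

Chains of noncrossing partitions \cite{Kr72} form a simplicial complex,
the \emph{noncrossing partition link}, which carries a piecewise
spherical metric studied in connection with the curvature of braid
groups \cite{BrMc10}. Noncrossing hypertrees form a much smaller
complex, the \emph{noncrossing hypertree complex}, which is also a
generalized cluster complex of type $A$ \cite{FoRe05,Tz06}. The
principal result of McCammond's article on noncrossing hypertrees
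\cite[Theorem~A]{Mc17} is that these are two triangulations of one
space.

\begin{main}[Topology and Geometry]\label{main:geometry}
  For each $n\geq 2$, a natural homeomorphism identifies the
  noncrossing partition link on $n+1$ vertices with a subdivision of
  the noncrossing hypertree complex. In the metric transported from the
  link, each simplex of the hypertree complex is a spherical simplex,
  so the hypertree complex is piecewise spherical.
\end{main}

The proof in \cite{Mc17}, which is the only earlier one we know, passes
through the symmetric group. Using the description of noncrossing
partitions in \cite{BrWa02,Be03}, it turns chains into reduced
factorizations of a long cycle and these into weakly ordered hypertrees.
It then recognizes the chains with a common hypertree as an intersection
of hemispheres in a Coxeter complex, and builds the map one skeleton at
a time.

The proof given here needs none of these steps and quotes no results.
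Draw each block of a noncrossing partition as a clockwise cycle of
arrows. A weighted chain of partitions then adds up to a flow in which
no two arrows cross. Conversely, the connected components of such a flow
reveal the top of the chain, and the rest is found by subtracting and
repeating (Theorem~\ref{thm:flows}). Forgetting the arrows that run
along the boundary leaves a weighted polygon dissection, which is a
point in the cone over the hypertree complex. The resulting map depends
only on the cyclic order of the vertices, and it sends each simplex to
the same subcomplex as McCammond's map does. The other main theorems of
\cite{Mc17}, on spheres and associahedra, are not considered.

Several ingredients are borrowed. The dissection model of the hypertree
complex is McCammond's, and reading blocks as cycles is classical
\cite{Kr72,Bi97}. Subtracting one permutation at a time is the usual
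proof of Birkhoff's theorem on doubly stochastic matrices \cite{Bi46}.
The point here is that for a noncrossing flow there is a canonical
permutation to subtract. For a fixed planar graph, lattice structures on
flows and on matchings were found by Khuller, Naor and Klein
\cite{KNK93} and by Propp \cite{Pr02}, and within one simplex our
decomposition is a version of Stanley's triangulation of an order
polytope \cite{St86}. An analogous subdivision theorem for the full
partition lattice is due to Feichtner \cite{Fe06}.

\subsection*{Structure of the article}

The first two sections define the two complexes. The third contains the
main argument, the decomposition of noncrossing flows, and the fourth
deduces Theorem~\ref{main:geometry}. The last section, which the proof
does not use, compares the map with that of \cite{Mc17}.

\section{The Noncrossing Hypertree Complex\label{sec:ncht}}

This section defines the hypertree complex and translates it into polygon
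dissections. Throughout, place \emph{black} vertices $1,\ldots,n+1$
clockwise on a circle, with labels read modulo $n+1$, and place a
\emph{white} vertex $i'$ on the circle between $i$ and $i+1$. Let $P$ be
the convex hull of all $2n+2$ vertices.

\begin{defn}[Noncrossing hypertrees]
  A \emph{hypertree} is a collection of sets of black vertices, each of
  size at least two and called \emph{hyperedges}, such that the
  incidence graph between black vertices and hyperedges is a tree. It is
  \emph{noncrossing} if the convex hulls of any two hyperedges are
  disjoint or meet only in a common vertex. Write $\tau_1\leq\tau_2$
  when each hyperedge of $\tau_1$ lies in a hyperedge of $\tau_2$. The
  \emph{noncrossing hypertree complex} $C$ is the simplicial complex
  whose poset of faces, including the empty face, is dual to the poset
  of noncrossing hypertrees.
\end{defn}

\begin{defn}[Dissections]
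  A \emph{diagonal} is a segment from a white vertex to a black vertex
  that is not a side of $P$. Two segments \emph{cross} if they have four
  distinct endpoints that alternate around the circle. A
  \emph{dissection} is a set $D$ of pairwise noncrossing diagonals. It
  cuts $P$ into \emph{regions} whose vertices alternate in color. Let
  $\tau(D)$ be the collection of black vertex sets of the regions.
\end{defn}

The next result shows that $C$ exists and that its simplices are the
dissections. It is \cite[Theorem~3.4]{Mc17}, and a proof is included to
keep the article self-contained.

\begin{prop}[Hypertrees and dissections]\label{prop:dissections}
  The map $D\mapsto\tau(D)$ is a bijection from dissections to
  noncrossing hypertrees, and $D\subseteq E$ if and only if
  $\tau(E)\leq\tau(D)$.
\end{prop}

\begin{proof}
  Say that a hypertree \emph{respects} a diagonal $d$ if each hyperedge
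  lies on one closed side of $d$. The two sides are smaller alternately
  colored polygons with exactly one black vertex in common. So the
  noncrossing hypertrees that respect $d$ are the unions of two
  noncrossing hypertrees, one on each side. By induction on the size of
  the polygon, every $\tau(D)$ is a noncrossing hypertree.

  The same induction gives surjectivity, once we know that a noncrossing
  hypertree with at least two hyperedges respects some diagonal. Delete
  from its incidence tree a vertex $v$ that lies in two hyperedges. This
  splits the other black vertices into at least two branches. Let $B$ be
  the branch of $v+1$, and let $u$ be its last vertex clockwise from
  $v$. A path in $B$ from $v+1$ to $u$, drawn inside the hulls of its
  hyperedges, cannot meet a path from another branch to $v$. Hence no
  vertex of another branch lies between $v+1$ and $u$. Thus
  $B=\{v+1,\ldots,u\}$ with $u\neq v-1$, and the diagonal $u'v$ is
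  respected.

  Next, $\tau(D)$ respects the diagonals in $D$ and no others. Indeed,
  let $d\notin D$. If $d$ lies in one region, then that region has black
  vertices strictly on both sides of $d$. Otherwise $d$ crosses some
  $e\in D$. The black vertices on the arc between the white ends of $d$
  and $e$ that avoids their black ends form a nonempty proper subset. If
  both diagonals were respected, every hyperedge meeting this subset
  would lie in it, and $\tau(D)$ would be disconnected.

  Finally, $D\subseteq E$ clearly gives $\tau(E)\leq\tau(D)$.
  Conversely, if $\tau(E)\leq\tau(D)$, then $\tau(E)$ respects every
  diagonal of $D$, so $D\subseteq E$. This also proves injectivity.
\end{proof}

\section{The Noncrossing Partition Link\label{sec:link}}

This section defines the link and introduces the arrows that connect it
with dissections.

\begin{defn}[Noncrossing partition link]\label{def:link}
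  A partition of the black vertices is \emph{noncrossing} if its blocks
  have disjoint convex hulls. Ordered by refinement, these partitions
  have a minimum $\zero$ and a maximum $\one$, and the rank $\rk\sigma$
  is $n+1$ minus the number of blocks. The \emph{noncrossing partition
  link} $L$ is the simplicial complex of chains of noncrossing
  partitions other than $\zero$ and $\one$.

  Its metric is that of the link of the edge from $\zero$ to $\one$ in
  the orthoscheme complex \cite{BrMc10}. Explicitly, realize a chain
  $\zero<\sigma_1<\cdots<\sigma_m<\one$ as a euclidean simplex with
  $\zero$ at the origin, in which the edge joining $\sigma<\rho$ has
  length $\sqrt{\rk\rho-\rk\sigma}$. Project orthogonally along the edge
  from $\zero$ to $\one$. The images of $\sigma_1,\ldots,\sigma_m$ span
  a simplicial cone, and its unit vectors form the corresponding
  spherical simplex of $L$.
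\end{defn}

\begin{defn}[Arrows]
  An \emph{arrow} $i\to j$ is an ordered pair of distinct black
  vertices. Its \emph{gap} is the set of black vertices strictly between
  $i$ and $j$, going clockwise from $i$, and its \emph{chord} is the
  segment $i'j$. Two arrows \emph{cross} if their chords do. The chord
  of a \emph{boundary arrow} $i\to i+1$ is a side of $P$ and crosses
  nothing. Each diagonal is the chord of exactly one of the remaining
  arrows, and we identify the two.
\end{defn}

The vertices strictly on one side of the chord $i'j$ are the $p$ and $p'$
with $p$ in the gap of $i\to j$. Therefore
\begin{equation}\label{eq:cross}
  \parbox{.8\textwidth}{$p\to q$ crosses $i\to j$ if and only if $p\neq
  i$, $q\neq j$, and exactly one of $p$ and $q$ is in the gap of $i\to
  j$.}
\end{equation}

\begin{defn}[Arrows of a partition]
  A partition has an arrow from each vertex of a nonsingleton block to
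  the next vertex of that block in clockwise order. See
  Figure~\ref{fig:arrows}. Two blocks have intersecting hulls exactly
  when one of them meets two different gaps of the other. So \emph{a
  partition is noncrossing if and only if the gap of each of its arrows
  is a union of blocks}.
\end{defn}

\begin{figure}
  \begin{tikzpicture}[scale=.8]
    \begin{scope}[xshift=-3.2cm]
      \foreach \x in {1,...,6} {
        \node[circle,fill,inner sep=1.7pt] (a\x) at (150-60*\x:1.8) {};
        \node at (150-60*\x:2.25) {\small $\x$};
      }
      \draw[->,thick,blue] (a1)--(a3);
      \draw[->,thick,blue] (a3)--(a4);
      \draw[->,thick,blue] (a4)--(a1);
      \draw[->,thick,blue] (a5) to[bend left=20] (a6);
      \draw[->,thick,blue] (a6) to[bend left=20] (a5);
    \end{scope}
    \begin{scope}[xshift=3.2cm]
      \foreach \x in {1,...,6} {
        \coordinate (b\x) at (150-60*\x:1.8);
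        \coordinate (w\x) at (120-60*\x:1.8);
        \node at (150-60*\x:2.25) {\small $\x$};
        \node at (120-60*\x:2.25) {\small $\x'$};
      }
      \draw[gray] (b1)--(w1)--(b2)--(w2)--(b3)--(w3)--(b4)--(w4)
        --(b5)--(w5)--(b6)--(w6)--cycle;
      \draw[very thick,blue] (w1)--(b3) (w3)--(b4) (w4)--(b1)
        (w5)--(b6) (w6)--(b5);
      \foreach \x in {1,...,6} {
        \fill (b\x) circle (1mm);
        \filldraw[fill=white] (w\x) circle (1mm);
      }
    \end{scope}
  \end{tikzpicture}
  \caption{The five arrows of the partition $\{1,3,4\},\{2\},\{5,6\}$
    and their chords. Three of the chords are
    diagonals.\label{fig:arrows}}
\end{figure}

\section{Noncrossing Flows\label{sec:flows}}

This section shows that weighted chains of noncrossing partitions are the
same thing as noncrossing flows.

\begin{defn}[Flows]
  A \emph{flow} is a nonnegative real weighting $x$ of the arrows such
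  that the total weight entering each black vertex equals the total
  weight leaving it. By summing, the same balance holds for every set of
  black vertices. The \emph{support} of $x$ is its set of arrows of
  positive weight, and $x$ is \emph{noncrossing} if no two of these
  cross. Let $\parts(x)$ be the partition of all the black vertices into
  the connected components of the support, ignoring directions. For a
  partition $\sigma$, let $[\sigma]$ be the flow with weight $1$ on the
  arrows of $\sigma$ and weight $0$ elsewhere.
\end{defn}

The following lemma is the heart of the proof.

\begin{lem}[Components]\label{lem:components}
  If $x$ is a noncrossing flow, then $\parts(x)$ is a noncrossing
  partition, and all of its arrows lie in the support of $x$.
\end{lem}

\begin{proof}
  Let $i$ be a vertex in a nonsingleton block. By balance, some arrow of
  the support leaves $i$. Among these choose the arrow $i\to j$ with the
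  smallest gap $G$. Suppose that an arrow $p\to q$ of the support has
  $p\notin G$ and $q\in G$. It does not cross $i\to j$, and $q\neq j$,
  so \eqref{eq:cross} forces $p=i$. This contradicts the choice of $j$.
  Hence no weight enters $G$, and by balance none leaves it. So $G$ is a
  union of blocks of $\parts(x)$. The block of $i$ therefore misses $G$,
  and it contains $j$. Thus the arrow of $\parts(x)$ leaving $i$ is
  $i\to j$, which is in the support and whose gap is a union of blocks.
\end{proof}

\begin{thm}[Flows and chains]\label{thm:flows}
  The noncrossing flows are exactly the sums
  \begin{equation}\label{eq:sum}
    x=t_1[\sigma_1]+\cdots+t_m[\sigma_m],
  \end{equation}
  where $m\geq0$, each $t_k>0$, and
  $\zero=\sigma_0<\sigma_1<\cdots<\sigma_m$ is a chain of noncrossing
  partitions. This expression is unique, and $\sigma_m=\parts(x)$.
\end{thm}

\begin{proof}
  If $\sigma\leq\rho$ are noncrossing, then the gap of an arrow of $\rho$
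  is a union of blocks of $\sigma$, so it contains both ends or neither
  end of each arrow of $\sigma$. By \eqref{eq:cross}, every sum
  \eqref{eq:sum} is a noncrossing flow. Its components are the blocks of
  $\sigma_m$, since the arrows of $\sigma_m$ connect these blocks and
  all other arrows stay inside them.

  For existence and uniqueness, induct on the size of the support, the
  zero flow being the empty sum. Given a noncrossing flow $x\neq0$, put
  $\rho=\parts(x)$ and let $t$ be the least weight that $x$ gives to an
  arrow of $\rho$. By Lemma~\ref{lem:components}, $\rho$ is noncrossing
  and $t>0$. Thus $x-t[\rho]$ is a noncrossing flow with smaller
  support, and it has a unique expression \eqref{eq:sum}. The top of its
  chain is $\parts(x-t[\rho])\leq\rho$. The inequality is strict by
  Lemma~\ref{lem:components}, because an arrow of $\rho$ has left the
  support. Appending $t[\rho]$ gives an expression for $x$.

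  In any expression for $x$ we have $\sigma_m=\rho$, and each arrow of
  $\rho$ has weight at least $t_m$. Some arrow of $\rho$ joins two
  different blocks of $\sigma_{m-1}$, and its weight is exactly $t_m$.
  Hence $t_m=t$, and the other terms are the unique expression for
  $x-t[\rho]$.
\end{proof}

\section{Theorem~\ref{main:geometry}: Topology and Geometry\label{sec:top-geo}}

To deduce Theorem~\ref{main:geometry} it remains to discard the boundary
arrows and to check the metric.

\begin{defn}[Cones and diagonals]
  For a finite simplicial complex $K$, let $\cone(K)$ be the set of
  nonnegative weightings of its vertices whose support is a possibly
  empty simplex. The space of rays in $\cone(K)$ is the geometric
  realization of $K$. By Proposition~\ref{prop:dissections}, $\cone(C)$
  consists of the nonnegative weightings of the diagonals that are
  supported on a dissection. Write $\delta x$ for the restriction of a
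  flow $x$ to the diagonals. For a diagonal $d=(i\to j)$, let $\sigma_d$
  be the partition whose only nonsingleton block is
  $\{j,j+1,\ldots,i\}$. Its arrows are $d$ and some boundary arrows.
\end{defn}

\begin{lem}[Boundary weights]\label{lem:boundary}
  Every flow $x$ differs from $\sum_d x(d)[\sigma_d]$ by a real multiple
  of $[\one]$. The map $\delta$ is a bijection from the noncrossing
  flows with $\parts(x)\neq\one$ onto $\cone(C)$.
\end{lem}

\begin{proof}
  The difference vanishes on the diagonals and is balanced at each
  vertex, so it is constant on the boundary arrows, which are the arrows
  of $\one$. Hence the flows restricting to a given $y\in\cone(C)$ are
  the nonnegative weightings of the form $\sum_d y(d)[\sigma_d]+s[\one]$
  with $s\in\R$. All of these are noncrossing, and exactly one of them
  vanishes on some boundary arrow. By Lemma~\ref{lem:components}, a
  noncrossing flow has $\parts(x)=\one$ exactly when it is positive on
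  every boundary arrow.
\end{proof}

\begin{mainagain}[Topology and Geometry]
  The linear map $\Phi$ that sends each vertex $\sigma$ of $L$ to
  $\delta[\sigma]$ induces a homeomorphism $L\to C$ under which $L$
  subdivides $C$. Each simplex of $C$, with the length metric of its
  subdivision, is isometric to a spherical simplex, and these
  identifications agree on common faces.
\end{mainagain}

\begin{proof}
  By Theorem~\ref{thm:flows}, $\cone(L)$ is in bijection with the
  noncrossing flows that have $\parts(x)\neq\one$. By
  Lemma~\ref{lem:boundary}, $\Phi$ is therefore a bijection
  $\cone(L)\to\cone(C)$. On rays it gives a continuous bijection of
  compact Hausdorff spaces, hence a homeomorphism. All weights are
  nonnegative, so the preimage of the simplex $D$ is the subcomplex
  $L_D$ of chains whose diagonals all lie in $D$. As $\Phi$ is linear
  and injective on the cone over each chain, $L_D$ subdivides $D$.

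  For the metric, use the labels $1,\ldots,n+1$ as integers and define a
  linear map $\lambda$ from weightings of arrows to $\R^n$ by
  \[
    \lambda(x)_i=\sum_{j>i}x(i\to j)\qquad(1\leq i\leq n).
  \]
  Then $\lambda[\sigma]$ is the indicator vector of the vertices that
  are not largest in their block. This set has $\rk\sigma$ elements and
  grows with $\sigma$, so
  \[
    \|\lambda[\rho]-\lambda[\sigma]\|^2=\rk\rho-\rk\sigma
    \qquad\text{whenever }\sigma\leq\rho.
  \]
  Thus $\lambda$ realizes every chain as the euclidean simplex of
  Definition~\ref{def:link}, with $\lambda[\zero]=0$ and
  $\lambda[\one]=(1,\ldots,1)$. Let $\bar\lambda$ be $\lambda$ followed
  by orthogonal projection along $(1,\ldots,1)$, and for a real
  weighting $y$ of the diagonals put
  $\Lambda(y)=\sum_d y(d)\,\bar\lambda[\sigma_d]$. Since
  $\bar\lambda[\one]=0$, Lemma~\ref{lem:boundary} gives
  $\Lambda(\delta[\sigma])=\bar\lambda[\sigma]$. In other words,
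  $\Lambda\Phi$ embeds the cone over each simplex of $L$ isometrically
  in $\R^n$.

  Now fix a nonempty dissection $D$. The orthant $\R^D_{\geq0}$ is the
  union of the images of the finitely many cones over simplices of
  $L_D$, so one of these images spans $\R^D$. The linear map $\Lambda$
  is injective on that image, and hence on $\R^D$. Consequently
  $\Lambda\Phi$ maps $\cone(L_D)$ homeomorphically onto the simplicial
  cone spanned by the independent vectors $\bar\lambda[\sigma_d]$ with
  $d\in D$, and it is an isometry on each piece. Passing to unit vectors
  identifies $L_D$, with its length metric, with a spherical simplex.
  The identifications agree on common faces because $\Lambda$ does not
  depend on $D$.
\end{proof}

The definition of $\Phi$ uses only the cyclic order of the vertices. In
particular, the homeomorphism commutes with rotations.

\begin{exmp}[Four vertices]
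  Let $n=3$, and give the noncrossing diagonals $1\to3$ and $3\to1$
  weights $a\geq b\geq 0$. Naming partitions by their nonsingleton
  block, the flow supplied by Lemma~\ref{lem:boundary} is
  $b[13]+(a-b)[134]$. When $b\geq a$ it is $a[13]+(b-a)[123]$. So this
  edge of $C$ is subdivided into the path $134>13<123$. The vectors
  $\lambda[134]=(1,0,1)$ and $\lambda[123]=(1,1,0)$ project to vectors
  at an angle of $2\pi/3$, and this is the length of the edge.
\end{exmp}

\section{Proper Orderings\label{sec:orderings}}

This section checks that $\Phi$ gives the same identification as
\cite[\S8]{Mc17}, where the simplex of a hypertree is sent to the union
of the chains that come from its proper orderings.

\begin{defn}[Proper orderings]
  Of the two regions of a dissection $D$ that border a diagonal, call
  the one on the side of the gap \emph{upper} and the other
  \emph{lower}. The adjacency graph of the regions is a tree, so these
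  relations generate a partial order. The regions at a black vertex form
  a chain, increasing from left to right as seen from that vertex. This
  is therefore McCammond's \emph{hyperedge poset} of $\tau(D)$, whose
  linear extensions are the \emph{proper orderings}. For an order ideal
  $J$, let $\sigma_J$ be the partition into connected components of the
  hyperedges in $J$. The \emph{chain of a proper ordering}
  $R_1,\ldots,R_k$ consists of the partitions $\sigma_{J_m}$, where
  $J_m=\{R_1,\ldots,R_m\}$ and $1\leq m<k$.
\end{defn}

\begin{prop}[Comparison]
  The subcomplex $L_D$ is the union of the closed simplices given by the
  chains of the proper orderings of $\tau(D)$.
\end{prop}

\begin{proof}
  Glue the regions of an order ideal $J$ along their common diagonals.
  Since $J$ contains an initial segment of the chain at each black
  vertex, the resulting polygons share no black vertices. Their black
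  vertex sets are thus the nonsingleton blocks of $\sigma_J$, and
  $\sigma_J$ is noncrossing. Each polygon lies on the lower side of the
  diagonals that bound it, so a clockwise tour runs along these from
  white to black. In this tour each black vertex $p$ is therefore
  followed by $p'$, and the edges from white to black are the chords of
  the arrows of the block. Hence the diagonals of $\sigma_J$ are exactly
  those of $D$ whose lower region is in $J$ and whose upper region is
  not. In particular, the chain of every proper ordering lies in $L_D$.

  Conversely, let $y\in\R^D_{\geq0}$. As the regions form a tree, they
  can be given heights $h$ that rise by $y(d)$ from the lower to the
  upper region of each $d\in D$. Choose a proper ordering
  $R_1,\ldots,R_k$ along which $h$ weakly increases. Then
  \[
    y=\sum_{m=1}^{k-1}\bigl(h(R_{m+1})-h(R_m)\bigr)\,
    \delta[\sigma_{J_m}],
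  \]
  because the sum telescopes on each diagonal. So the preimage of $y$ is
  supported on the chain of this ordering.
\end{proof}

\end{document}
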